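\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\n}{\nabla}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Cut}{Cut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large\bfseries A short proof of Thompson's Wasserstein bound\\
for Riemannian measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Thompson used Stein's method to bound the Wasserstein distance between a
Riemannian measure of positive Bakry-Emery-Ricci curvature and the common law
of two identically distributed random points. His proof rests on Bismut-type
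formulas for three derivatives of a diffusion semigroup. We give a short proof,
under the same curvature assumptions, that uses no stochastic calculus. One
commutation relation shows that a weighted sum of the squares of the three
derivatives is a subsolution of the heat equation, and the maximum principle
then bounds all three at once.
\end{abstract}

\section{Introduction}

Stein's method reduces the comparison of two probability distributions to a
regularity problem for an operator that characterizes one of them. The purpose
of this article is to show that, on a Riemannian manifold, the regularity
needed for Wasserstein bounds follows from the \emph{maximum principle}.
\bigbreak
The method originates in \cite{Stein}. The use of the generator of a diffusion
is due to Barbour \cite{Barbour}, and the use of identically distributed pairs,
in place of exchangeable ones, to R\"ollin \cite{Rollin}. Fang, Shao and Xu
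\cite{FSX} combined these ideas with Bismut's formula to obtain a Wasserstein
bound on $\R^n$, which Thompson \cite{Thompson} extended to manifolds. Most of
the work in \cite{Thompson} goes into estimating three derivatives of the
semigroup. It involves a damped parallel transport, two further processes along
the diffusion, a local martingale whose It\^o differential has $74$ terms, and
two localized integrations by parts. We know of no other proof of his theorem.
Among related results, Cheng, Thalmaier and Wang \cite{CTW} obtained explicit
Hessian estimates by the martingale method, while Le, Lewis, Bharath and
Fallaize \cite{LLBF} used couplings to carry over to manifolds the Stein
factors of Mackey and Gorham \cite{MG} for smooth test functions.
\bigbreak
We use instead the classical method of Bernstein, in which the squares of
successive derivatives are added with weights vanishing at time zero. It is
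familiar from Ricci flow \cite{Shi}, and the closest precedent for our use of
it is the work of Bertoldi and Lorenzi \cite{BL} on operators with unbounded
coefficients in $\R^n$. Bochner-type inequalities for diffusion operators go
back to Bakry and \'Emery \cite{BE}, and were used for Hessian bounds in
Stein's method by Ledoux, Nourdin and Peccati \cite{LNP}. We deal with
non-compactness by cut-off functions, in the manner of Gaffney \cite{Gaffney}.
None of these tools is new. Our contribution is to show that together they give
Thompson's theorem in a few lines of computation, with exactly his assumptions.
\bigbreak
\textbf{Main result.} Suppose $\psi$ is a smooth function on a complete
Riemannian manifold $M$, with volume measure $\mu$ and
$c:=\int_M e^{2\psi}d\mu<\infty$. Set
\[
d\mu_\psi:=\tfrac1c\,e^{2\psi}d\mu,\qquad
\A:=\tfrac12\Delta+\n\psi,\qquad
\Ric_\psi:=\Ric-2\Hess\psi .
\]
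Denote by $R$ the curvature tensor, set
$T:=\n\Ric_\psi^\sharp+d^\star R-2R(\n\psi)$ and suppose
\begin{equation}\label{eq:H}\tag{H}
\Ric_\psi\geq 2K>0,\qquad
\Lambda:=\|R\|_\infty+\|\n R\|_\infty+\|T\|_\infty+\|\n T\|_\infty<\infty .
\end{equation}
Theorem \ref{thm:main}, which is \cite[Theorem~6.3]{Thompson}, states that
\[
\W(\mathcal L(W),\mu_\psi)\leq
C\Big(\frac1\lambda\E\big[|\delta|^3(|\log|\delta||\vee1)\big]
+\E[|R_1|]+\E[|R_2|]\Big)
\]
for every $\lambda>0$ and every identically distributed pair $W,W'$ avoiding
the cut locus. Here $|\delta|=d(W,W')$, and $R_1,R_2$ are the remainders of
Section \ref{sec:pairs}. The idea of the proof is that if $u$ solves
$\partial_tu=\A u$ and $\varepsilon$ is small, then
\[
F:=e^{Kt}\big(|\n u|^2+\tau|\n^2u|^2+\tau^2|\n^3u|^2\big),\qquad
\tau:=\frac{\varepsilon t}{1+t},
\]
satisfies $\partial_tF\leq\A F$. The resulting bound on $F$ gives both the
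smoothing at small times and the decay at large times. The deduction of the
theorem from these estimates, by Taylor expansion and a splitting of time at
$|\delta|^2$, follows \cite{FSX,Thompson}.
\bigbreak
One normalization needs correcting. The density of $\mu_\psi$ is printed in
\cite{Thompson} as $e^{\psi}$, but the proof there requires $\mu_\psi$ to be
invariant for $\A$, and the invariant density is $e^{2\psi}$. The statement is
false without this factor of $2$. For example, take $M=\R$, $\psi(x)=-x^2/2$,
$W\sim N(0,\frac12)$ and $W'=(1-\lambda)W+(\lambda-\lambda^2/2)^{1/2}\xi$, with
$\xi$ an independent standard normal. Then $R_1=0$,
$R_2=\frac\lambda2(W^2-\frac12)$ and $\delta\sim N(0,\lambda)$, so the bound
tends to zero with $\lambda$, although $e^\psi$ corresponds to $N(0,1)$. To
keep the density $e^\psi$ one should replace $\psi$ by $\psi/2$ everywhere
else, which gives an equivalent theorem.
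\bigbreak
\textbf{Organization of the paper.} Section \ref{sec:measure} fixes notation
and records two standard facts, which are all that we quote beyond basic
Riemannian geometry. Sections \ref{sec:stein} and \ref{sec:pairs} treat the
Stein equation and identical pairs, and Section \ref{sec:main} proves the
theorem. The derivative estimates used there are proved in Sections
\ref{sec:comm} and \ref{sec:der}, which depend only on Section
\ref{sec:measure}.

\section{Riemannian measure}\label{sec:measure}

Throughout, $M$ is complete, connected, without boundary and of dimension $n$,
and \eqref{eq:H} is in force. Tensors carry the Hilbert-Schmidt norm; other
choices alter the constants by factors depending only on $n$.
\bigbreak
\textbf{Curvature.} A covariant derivative occupies the first slot of a tensor.
Indices refer to an orthonormal basis $e_1,\dots,e_n$ and are summed when
repeated. Our conventions are $R(X,Y)=\n^2_{X,Y}-\n^2_{Y,X}$ and
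$\Ric^\sharp X=R(X,e_b)e_b$. We abbreviate $Z:=\n\psi$ and
$Q:=\Ric_\psi^\sharp=\Ric^\sharp-2\n Z$. Written out, the three terms of $T$
are
\begin{equation}\label{eq:T}
T(X,Y)=(\n_XQ)Y+(\n_bR)(X,e_b)Y-2R(Z,X)Y .
\end{equation}
\bigbreak
\textbf{Cut-off functions.} Since
$\A f=\frac12e^{-2\psi}\operatorname{div}(e^{2\psi}\n f)$, we have
\begin{equation}\label{eq:ibp}
\mu_\psi(\eta\,\A f)=-\tfrac12\mu_\psi(\langle\n\eta,\n f\rangle)
\end{equation}
for smooth $f$ and compactly supported Lipschitz $\eta$. Fix $o\in M$ and set
$\eta_j:=(2-d(o,\cdot)/j)^+\wedge1$ for $j\geq1$. These functions increase to
$1$, satisfy $|\n\eta_j|\leq1/j$ and, by completeness, have compact support.
\bigbreak
\textbf{Semigroup.} Let $P_t$ be the semigroup on $L^2(\mu_\psi)$ generated by
the Friedrichs extension of $\A$. The first fact we quote is that, for
$h\in C_c^\infty(M)$, the function $u_t:=P_th$ is smooth on $[0,\infty)\times M$
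with
\[
\partial_tu=\A u,\qquad u_0=h,\qquad |u|\leq\|h\|_\infty .
\]
This holds on any weighted manifold \cite[Chapters~5 and~7]{Grigoryan}.
Smoothness extends to $t=0$ by local elliptic regularity, because $h$ lies in
the domain of every power of $\A$.
\bigbreak
\textbf{Wasserstein distance.} The distance $\W(\nu_1,\nu_2)$ is the supremum
of $|\nu_1(f)-\nu_2(f)|$ over $1$-Lipschitz $f$. The second fact we quote is
\cite[Theorem~1]{AFLR}: for such $f$ and any $r>0$ there is a smooth $g$ with
$|g-f|\leq r$ and $|\n g|\leq1+r$. If $f$ has compact support, fix
$\chi\in C_c^\infty(M;[0,1])$ equal to $1$ near that support. Then
$|\chi g-f|\leq r$ and $|\n(\chi g)|\leq1+r+r\|\n\chi\|_\infty$. After
rescaling, it follows that every compactly supported $1$-Lipschitz function is
a uniform limit of elements of
\[
\mathcal T:=\{h\in C_c^\infty(M):\|\n h\|_\infty\leq1\}.
\]

\section{Stein equation}\label{sec:stein}

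Theorem \ref{thm:der} below provides a constant $C_0=C_0(n,K,\Lambda)$ such
that
\begin{equation}\label{eq:der}
\|\n^kP_th\|_\infty\leq\frac{C_0\,e^{-Kt/2}}{(t\wedge1)^{(k-1)/2}},
\qquad k=1,2,3,
\end{equation}
for all $h\in\mathcal T$ and $t>0$. We need the Stein equation only in the
following integrated form.

\begin{lemma}\label{lem:stein}
Suppose $h\in\mathcal T$ and $W$ is an $M$-valued random variable with
$\E[|\n\psi|(W)]<\infty$. Then, with $u_t=P_th$,
\[
\mu_\psi(h)-\E[h(W)]=\int_0^\infty\E[\A u_t(W)]\,dt .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ibp} and \eqref{eq:der} we have
$|\mu_\psi(\eta_ju_t)-\mu_\psi(\eta_jh)|\leq C_0t/2j$, and hence
$\mu_\psi(u_t)=\mu_\psi(h)$. Therefore, for each $x\in M$,
\[
|u_t(x)-\mu_\psi(h)|\leq
\int_M\big(2\|h\|_\infty\big)\wedge\big(C_0e^{-Kt/2}d(x,y)\big)\,d\mu_\psi(y),
\]
which tends to zero as $t\to\infty$. Thus
$\mu_\psi(h)-h(x)=\int_0^\infty\A u_t(x)\,dt$. Fubini's theorem applies at
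$x=W$, by \eqref{eq:der} and the bound
$|\A u_t|\leq\frac{\sqrt n}2|\n^2u_t|+|\n\psi||\n u_t|$.
\end{proof}

\section{Identical pairs}\label{sec:pairs}

Suppose $W,W'$ are identically distributed $M$-valued random variables with
\begin{equation}\tag{A0}
\mathbb P\{(W,W')\in\Cut\}=0,
\end{equation}
where $\Cut\subset M\times M$ is the cut locus. Let $\gamma:[0,1]\to M$ be the
minimizing geodesic from $W$ to $W'$ and set $\delta:=\dot\gamma(0)$. Condition
(A0) serves only to define $\delta$; the proof works for any measurable
$\delta\in T_WM$ with $\exp_W\delta=W'$. Given $\lambda>0$, define $R_1$ and
$R_2$ by
\begin{align}
\E[\delta\,|\,W]&=\lambda\big(R_1+\n\psi(W)\big),\tag{A1}\\
\E[\delta\otimes\delta\,|\,W]&=\lambda\big(2R_2+e_b(W)\otimes e_b(W)\big).
\tag{A2}
\end{align}

\begin{lemma}\label{lem:pairs}
Suppose $|\delta|^2$, $|R_1|$ and $|R_2|$ are integrable, and that $f$ is
smooth with $\n^kf$ bounded for $0\leq k\leq3$. Then
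\begin{align*}
|\E[\A f(W)]|\leq{}&\|\n f\|_\infty\E[|R_1|]+\|\n^2f\|_\infty\E[|R_2|]\\
&+\frac1\lambda\E\Big[\big(|\delta|^2\|\n^2f\|_\infty\big)\wedge
\big(|\delta|^3\|\n^3f\|_\infty\big)\Big].
\end{align*}
\end{lemma}

\begin{proof}
Set $\phi:=f\circ\gamma$, so that
$\phi^{(k)}=\n^kf(\dot\gamma,\dots,\dot\gamma)$. By Taylor's theorem,
\[
\rho:=f(W')-f(W)-df(\delta)-\tfrac12\n^2f(\delta,\delta)
=\tfrac12\big(\phi''(s_1)-\phi''(0)\big)=\tfrac16\phi'''(s_2)
\]
for some $s_1,s_2\in[0,1]$. Hence $|\rho|$ is at most the minimum appearing in
the statement. Since $\E[f(W')]=\E[f(W)]$, conditioning on $W$ and using (A1)
and (A2) gives
\[
-\tfrac1\lambda\E[\rho]=\E[\A f(W)]+\E[df(R_1)]+\E[\n^2f(R_2)],
\]
and the lemma follows.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose \eqref{eq:H} holds. Then there is a constant $C=C(n,K,\Lambda)$ such
that, for every $\lambda>0$ and every identically distributed pair $W,W'$
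satisfying \textup{(A0)},
\[
\W(\mathcal L(W),\mu_\psi)\leq
C\Big(\frac1\lambda\E\big[|\delta|^3(|\log|\delta||\vee1)\big]
+\E[|R_1|]+\E[|R_2|]\Big),
\]
where $R_1$ and $R_2$ are given by \textup{(A1)} and \textup{(A2)}.
\end{theorem}

\begin{proof}
Denote the bracket by $D$, which we may assume to be finite. Then $|\delta|^2$
is integrable and, by (A1), so is $|\n\psi|(W)$. Suppose $h\in\mathcal T$.
Apply Lemma \ref{lem:stein}, and then Lemma \ref{lem:pairs} with $f=P_th$ and
the estimates \eqref{eq:der}. Since
$\int_0^\infty(t\wedge1)^{-1/2}e^{-Kt/2}dt\leq2+2/K$, we obtain
\[
|\E[h(W)]-\mu_\psi(h)|\leq
C_0\big(2+\tfrac2K\big)\big(\E[|R_1|]+\E[|R_2|]\big)
+\frac{C_0}\lambda\E[I(|\delta|)],
\]
where
\[
I(r):=\int_0^\infty\Big(\frac{r^2}{\sqrt{t\wedge1}}\wedge
\frac{r^3}{t\wedge1}\Big)e^{-Kt/2}\,dt .
\]
For $r>0$ set $a:=r\wedge1$. Using the first term of the minimum on $[0,a^2]$,
and the second on $[a^2,1]$ and $[1,\infty)$, we find
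\[
I(r)\leq2r^2a+2r^3|\log a|+\tfrac2Kr^3
\leq\big(4+\tfrac2K\big)r^3(|\log r|\vee1).
\]
Thus, with $C:=C_0(4+2/K)$,
\begin{equation}\label{eq:test}
|\E[h(W)]-\mu_\psi(h)|\leq CD .
\end{equation}
By uniform approximation, \eqref{eq:test} extends to compactly supported
$1$-Lipschitz functions.

For any $1$-Lipschitz $h$ it therefore holds for
$h_j:=(h\wedge\theta_j)\vee(-\theta_j)$, where $\theta_j:=(j-d(o,\cdot))^+$.
When $h=d(o,\cdot)$ we have $h_j\uparrow h$, so \eqref{eq:test}, applied first
to the constant pair $(o,o)$ and then to $(W,W')$, shows that $\mu_\psi$ and
$\mathcal L(W)$ have finite first moments. In general $h_j\to h$ with
$|h_j|\leq|h|$, so dominated convergence gives \eqref{eq:test} for $h$.
\end{proof}

\section{Commutation relations}\label{sec:comm}

An endomorphism $E$ of $TM$ acts on a covariant $k$-tensor $S$ by
\[
(E\cdot S)(v_1,\dots,v_k):=-\sum_{i=1}^kS(v_1,\dots,Ev_i,\dots,v_k),
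\]
and as zero on functions. We write $(\n S)_a=\n_aS$, and similarly for other
tensors, when $e_a$ is inserted in the first slot. Separating that slot from
the others gives
\begin{equation}\label{eq:slot}
(E\cdot\n S)_a=E\cdot\n_aS-\n_{Ee_a}S .
\end{equation}
With $R_{ab}:=R(e_a,e_b)$, the Ricci identity reads
$\n^2_{a,b}S-\n^2_{b,a}S=R_{ab}\cdot S$. On tensors we set
\[
\square S:=\n^2_{b,b}S,\qquad
\A S:=\tfrac12\square S+\n_ZS,\qquad
LS:=\A S+\tfrac12Q\cdot S .
\]
The next identity is a form of the Weitzenb\"ock formula; compare
\cite[Proposition~A.10]{DT} and \cite[Sections~9 and~10]{Thompson}. Including
$Q$ in $L$ removes both $Z$ and $Q$, which may be unbounded, from the
commutator, except through $T$.

\begin{lemma}\label{lem:comm}
Suppose $S$ is a smooth covariant tensor field of any rank. Then
\[
(\n LS-L\n S)_a=R_{ab}\cdot\n_bS+\tfrac12T(e_a,\cdot)\cdot S .
\]
\end{lemma}

\begin{proof}
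Apply the Ricci identity to $\n S$, using \eqref{eq:slot}, and then
differentiate the Ricci identity for $S$. This gives
\begin{align*}
\n^3_{a,b,b}S&=\n^3_{b,a,b}S+R_{ab}\cdot\n_bS-\n_{\Ric^\sharp e_a}S,\\
\n^3_{b,a,b}S&=\n^3_{b,b,a}S+R_{ab}\cdot\n_bS+(\n_bR)_{ab}\cdot S .
\end{align*}
Their sum is the first of the three identities below. The other two follow from
the product rule, together with the Ricci identity and \eqref{eq:slot}
respectively:
\begin{align*}
(\n\square S-\square\n S)_a
&=2R_{ab}\cdot\n_bS+(\n_bR)_{ab}\cdot S-\n_{\Ric^\sharp e_a}S,\\
(\n(\n_ZS)-\n_Z\n S)_a&=-R(Z,e_a)\cdot S+\n_{\n_aZ}S,\\
(\n(Q\cdot S)-Q\cdot\n S)_a&=(\n_aQ)\cdot S+\n_{Qe_a}S .
\end{align*}
Add these with weights $\frac12,1,\frac12$. The last terms cancel because
$Q=\Ric^\sharp-2\n Z$, and the terms of order zero in $S$ sum to
$\frac12T(e_a,\cdot)\cdot S$ by \eqref{eq:T}.
\end{proof}

For the rest of the article we fix $h\in\mathcal T$ and set $u_t:=P_th$ and
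$q_k:=|\n^ku|^2$.

\begin{lemma}\label{lem:bochner}
There is a constant $B=B(n,\Lambda)\geq0$ such that
\begin{align*}
(\partial_t-\A)q_0&=-q_1,\\
(\partial_t-\A)q_1&\leq-q_2-2Kq_1,\\
(\partial_t-\A)q_k&\leq-q_{k+1}-2Kq_k+B(q_1+\dots+q_k),\qquad k=2,3 .
\end{align*}
\end{lemma}

\begin{proof}
The first line is the product rule. For a time-dependent $k$-tensor $S$ with
$k\geq1$, diagonalizing $Q$ shows that $\langle Q\cdot S,S\rangle\leq-2K|S|^2$.
Since $\A|S|^2=2\langle\A S,S\rangle+|\n S|^2$, it follows that
\begin{equation}\label{eq:bochner}
(\partial_t-\A)|S|^2\leq-|\n S|^2-2K|S|^2+2|(\partial_t-L)S|\,|S| .
\end{equation}
Write $*$ for any universal linear combination of contractions of a tensor
product. Lemma \ref{lem:comm} gives
\[
(\partial_t-L)\n S=\n(\partial_t-L)S+R*\n S+T*S,
\]
where the last two terms vanish if $S$ is a function. Starting from
$(\partial_t-L)u=0$, we obtain in turn
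\begin{align*}
(\partial_t-L)\n u&=0,\\
(\partial_t-L)\n^2u&=R*\n^2u+T*\n u,\\
(\partial_t-L)\n^3u&=R*\n^3u+\n R*\n^2u+T*\n^2u+\n T*\n u .
\end{align*}
The coefficients are precisely the four tensors bounded in \eqref{eq:H}. Now
take $S=\n^ku$ in \eqref{eq:bochner} and use $2|\n^iu||\n^ku|\leq q_i+q_k$.
\end{proof}

\section{Derivative estimates}\label{sec:der}

Since $M$ need not be compact, the maximum principle requires some control at
infinity. Integrability is enough, and it follows from Lemma \ref{lem:bochner}.
We will use the inequality
\begin{equation}\label{eq:gradq}
|\n q_k|\leq2\sqrt{q_kq_{k+1}}\leq q_k+q_{k+1}.
\end{equation}

\begin{lemma}\label{lem:int}
Suppose $s>0$ and $0\leq k\leq4$. Then $\int_0^s\mu_\psi(q_k)\,dt<\infty$.
\end{lemma}

\begin{proof}
The case $k=0$ holds because $u$ is bounded. Suppose the claim holds up to some
$k\leq3$. By \eqref{eq:ibp} and \eqref{eq:gradq},
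\[
\mu_\psi(\eta_j^2\A q_k)\leq2\mu_\psi\big(\eta_j\sqrt{q_kq_{k+1}}\big)
\leq\tfrac12\mu_\psi(\eta_j^2q_{k+1})+2\mu_\psi(q_k).
\]
Integrating the $k$-th relation of Lemma \ref{lem:bochner} against $\eta_j^2$
over $[0,s]\times M$ therefore yields
\[
\frac12\int_0^s\mu_\psi(\eta_j^2q_{k+1})\,dt\leq
\mu_\psi(|\n^kh|^2)+(B+2)\int_0^s\mu_\psi(q_0+\dots+q_k)\,dt .
\]
The right-hand side is finite and independent of $j$, so the claim for $k+1$
follows by monotone convergence.
\end{proof}

\begin{theorem}\label{thm:der}
Suppose \eqref{eq:H} holds and $h\in\mathcal T$. Set
$\varepsilon:=(K\wedge1)/(2B+2)$ and $\tau:=\varepsilon t/(1+t)$. Then
\[
|\n P_th|^2+\tau|\n^2P_th|^2+\tau^2|\n^3P_th|^2\leq e^{-Kt}
\]
for all $t\geq0$. In particular, \eqref{eq:der} holds with
$C_0=2/\varepsilon$.
\end{theorem}

\begin{proof}
Set $F:=e^{Kt}(q_1+\tau q_2+\tau^2q_3)$, so that $F_0=|\n h|^2\leq1$. Lemma
\ref{lem:bochner} gives, after discarding $K\tau q_2+K\tau^2q_3+\tau^2q_4$,
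\begin{align*}
e^{-Kt}(\partial_t-\A)F\leq{}&(-K+B\tau+B\tau^2)\,q_1\\
&+(-1+\tau'+B\tau+B\tau^2)\,q_2\\
&+(-1+2\tau'+B\tau)\,\tau q_3 .
\end{align*}
Since $0\leq\tau,\tau'\leq\varepsilon\leq1$ and
$(2B+2)\varepsilon=K\wedge1$, each bracket is non-positive. Hence
$(\partial_t-\A)F\leq0$.

Choose a smooth convex function $\Phi$ that vanishes on $(-\infty,1]$, is
positive on $(1,\infty)$ and satisfies $0\leq\Phi'\leq1$. Then $\Phi(F_0)=0$
and
\[
(\partial_t-\A)\Phi(F)=\Phi'(F)(\partial_t-\A)F-\tfrac12\Phi''(F)|\n F|^2\leq0 .
\]
By \eqref{eq:ibp} it follows, for each $s>0$, that
\[
\mu_\psi(\eta_j\Phi(F_s))\leq\int_0^s\mu_\psi(\eta_j\,\A\Phi(F))\,dt
\leq\frac1{2j}\int_0^s\mu_\psi(|\n F|)\,dt .
\]
The last integral is finite by \eqref{eq:gradq} and Lemma \ref{lem:int}.
Letting $j\to\infty$ gives $\mu_\psi(\Phi(F_s))=0$, so $F_s\leq1$ everywhere,
by continuity. Finally, \eqref{eq:der} follows because
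$\tau\geq\frac\varepsilon2(t\wedge1)$.
\end{proof}

This establishes \eqref{eq:der} and so completes the proof of Theorem
\ref{thm:main}. The rate $e^{-Kt/2}$ is slower than the rate $e^{-Kt}$ in the
derivative estimates of \cite{Thompson}, but this affects only the value of
$C$, which that article leaves unspecified.

\end{document}
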